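\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\Fin}{\mathit{FinSet}}
\newcommand{\id}{\mathit{id}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\colim}{\operatorname{colim}}

\begin{document}

\title{Van Kampen Colimits and Path Uniqueness beyond Presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A colimit has the \emph{Van Kampen} property if instances of its components can be glued and afterwards recovered by pullback. For diagrams in presheaf topoi whose schema is a graph, K\"onig and Wolter characterized this property by uniqueness of mapping paths. They asked for a categorical form of their criterion that works in more general categories.

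We give such a form: the kernel of the cocone must be the \emph{free groupoid} on the diagram. For every schema, this condition is necessary in all categories with finite limits. It is sufficient in all locally cartesian closed categories with colimits of the given schema, and in all cocomplete categories with universal colimits. For graph schemas we turn it into a combinatorial \emph{forest} condition, valid in every elementary topos, with or without a natural numbers object, and we extend this to every quasitopos. Counterexamples show that the additional hypotheses cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}
Van Kampen colimits are the colimits over which slice categories can be glued. K\"onig and Wolter \cite{KW} proved that a colimit of presheaves, taken over a graph, is Van Kampen (VK) if and only if no two elements are joined by two different proper mapping paths. In the present paper we remove the restriction to presheaves and the restriction to graphs.

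\subsection{Motivation}
In fibred semantics, a model is an object $M$ and its instances are the morphisms into $M$. Models are combined by colimits, and instances are restricted by pullbacks. The VK property says that these two operations fit together. Its definition quantifies over all instances, so one wants a criterion that refers to the diagram of models instead.

Many categories of models are not presheaf topoi: simple graphs, nominal sets, sheaves, and partial orders are examples. The concluding section of \cite{KW} therefore raises three problems. The principal one is to find a categorical counterpart of path uniqueness that is necessary and sufficient in more general categories. The second is the conjecture that VK implies path uniqueness in a wider class of set-based categories. The third asks whether this implication can fail in a category of practical interest.

Our \emph{first contribution}, Theorem~\ref{thm:main}, solves the principal problem. We replace mapping paths by a universal property of the kernel of the cocone. In any category with finite limits, VK is equivalent to this property together with two side conditions. The side conditions are automatic under local cartesian closure or universality of small colimits.

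The \emph{second contribution}, Theorem~\ref{thm:forest}, is a combinatorial criterion for all elementary topoi and quasitopoi. Here equality of elements need not be decidable, and there need not be an object of paths.

The other two problems are answered along the way. The conjectured implication holds whenever the underlying set functor preserves pullbacks and has a right adjoint. It fails for partial orders and for groups.

Sect.~\ref{sec:prelim} fixes notation. Sect.~\ref{sec:main} states the two theorems and applies them, and Sect.~\ref{sec:proofs} contains their proofs. Sect.~\ref{sec:counter} presents the counterexamples. Sect.~\ref{sec:practice} discusses decidability, and Sect.~\ref{sec:conc} names what remains open.

\subsection{Related Work}
Heindel and Soboci\'nski \cite{HS} characterize VK cocones as bicolimits of spans. Pushouts along monomorphisms are VK in every topos \cite{LS}. In a quasitopos this can fail even for regular monomorphisms \cite{JLS}; see also \cite{GL}. For arbitrary pushouts in a topos, K\"onig, Wolter and L\"owe \cite{KWL,WK} give a criterion in terms of descent data. It still quantifies over all instances, and it is made combinatorial only for presheaves. Our Lemma~\ref{lem:suff} is a descent argument of the same kind.

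In a higher topos all colimits are VK \cite[Sect.~6.1.3]{Lurie}. From this one can deduce that a colimit in a Grothendieck topos is VK exactly if the associated homotopy colimit has trivial fundamental groups. We regard this as folklore and do not claim it. In homotopy type theory, Kraus and von Raumer \cite{KvR} describe the path spaces of a coequalizer by an initiality property, and W\"arn \cite{Warn} constructs those of a pushout from zigzags. These works assume descent and compute the kernel. Our universal property is close to theirs, but we use it to decide whether descent holds, in categories that need not come with a higher topos.

Several tools below are standard: the groupoid of isomorphisms between the fibres of a morphism, the description of forests as independent sets of the graphic matroid, and the Boolean algebras used to cover a topos by a Boolean one \cite[A4.5]{Elephant}. To our knowledge, the two theorems are new outside Grothendieck topoi.

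\section{Preliminaries}\label{sec:prelim}
Throughout, $\C$ is a locally small category with finite limits. A \emph{schema} $\I$ is either a directed multigraph or a small category. It has vertices $\I_0$ and edges (or arrows) $\I_1$. A \emph{diagram} $\D:\I\to\C$ is a graph morphism or a functor, respectively, with components $\D_i$ and $\D_d$. A cocone is written $\kappa:\D\Rightarrow\Delta S$. We omit the indices of natural transformations when they are clear.

We use generalized elements: $x\in A$ means that $x$ belongs to the set $A(T)$ of morphisms $T\to A$, for some stage $T$. By the Yoneda lemma, constructions on elements that are natural in $T$ define morphisms.

A colimiting cocone with vertex $K$ is \emph{universal} if its pullback along every $K'\to K$ is colimiting. The category $\C$ is \emph{locally cartesian closed} if all pullback functors have right adjoints. In that case every existing colimit is universal.

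\emph{Topos} means elementary topos. We use the following facts from \cite{Elephant}. A topos is locally cartesian closed, its coproducts are disjoint, and its equivalence relations are kernel pairs. Its internal logic is intuitionistic higher-order logic. The \emph{K-finite} subsets of an object $E$ form the least part of the power object $PE$ that contains $\emptyset$ and is closed under $U\mapsto U\cup\{e\}$. They are closed under binary unions \cite[D5.4]{Elephant}.

A \emph{quasitopos} is a locally cartesian closed category with finite colimits and a classifier for strong subobjects. An object is \emph{coarse} if it is orthogonal to all morphisms that are both monic and epic. The coarse objects form a reflective subcategory, which is a topos. The reflector $L$ preserves finite limits, and the unit $\eta_A:A\to LA$ is monic; see \cite[A2.6]{Elephant} and \cite{Wyler}.

Let $\I$ be a graph and assume that the following coproducts exist. The \emph{graph of elements} $\Gamma(\D)$ is
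\[
s,t:\quad E=\coprod_{d:i\to j}\D_i\;\rightrightarrows\;V=\coprod_{i\in\I_0}\D_i .
\]
On the summand $d$, the map $s$ is the injection and $t$ is $\D_d$ followed by the injection. The colimit of $\D$ is the coequalizer of $s$ and $t$.

A \emph{mapping path} is a path in $\Gamma(\D)$ that may traverse edges in either direction. It is \emph{proper} if no edge occurs twice. A diagram of sets has \emph{unique mapping paths} if no two different proper mapping paths have the same end points. Equivalently, there is no non-empty closed proper mapping path. The theorem of \cite{KW} says that a colimit in $\Set^\B$ is VK if and only if $\D$ has unique mapping paths at every sort $X\in\B$. We do not use that theorem; it reappears in Corollary~\ref{cor:paths}.

\section{Equivalent Conditions for the Van Kampen Property}\label{sec:main}

\subsection{Van Kampen Colimits}
An \emph{instance} of $\D$ is a natural transformation $\tau:\F\Rightarrow\D$ whose naturality squares are pullbacks. Thus, for $d:i\to j$ and $x\in\D_i$, the map $\F_d$ is a bijection from the elements over $x$ to the elements over $\D_dx$. Morphisms of instances are natural transformations over $\D$. A cocone $\kappa:\D\Rightarrow\Delta S$ induces a functor $\kappa^*$ from $\C/S$ to the category of instances, with $(\kappa^*K)_i=K\times_S\D_i$.

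\begin{defi}[Van Kampen Cocone, \cite{HS}]
The cocone $\kappa$ is \emph{Van Kampen} if $\kappa^*$ is an equivalence of categories.
\end{defi}

The next fact is well known.

\begin{lem}\label{lem:ff}
The functor $\kappa^*$ is full and faithful if and only if $\kappa$ is a universal colimit.
\end{lem}
\begin{proof}
Morphisms $\kappa^*K\to\kappa^*K'$ correspond to cocones over $S$ from $\kappa^*K$ to $K'$. So $\kappa^*$ is full and faithful if and only if every $K$ is the colimit of $\kappa^*K$ in $\C/S$. The functor $\C/S\to\C$ reflects colimits, and it preserves them because it has a right adjoint.
\end{proof}

\subsection{Equivalent Conditions}
Mapping paths can be concatenated and reversed. We keep this structure and forget how paths are built.

\begin{defi}[$\D$-Groupoid]
A \emph{$\D$-groupoid} $G$ consists of the following data.
\begin{itemize}
\item Spans $\D_i\leftarrow G_{ij}\to\D_j$ for $i,j\in\I_0$.
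\item A groupoid structure, natural in $T$, with objects $\coprod_i\D_i(T)$ and arrows $\coprod_{i,j}G_{ij}(T)$. Source and target are given by the legs of the spans.
\item For each $d:i\to j$, a morphism $\gamma_d:\D_i\to G_{ij}$ such that $\gamma_d(x)$ is an arrow $x\to\D_dx$. If $\I$ is a category, we require $\gamma_{\id}(x)=\id_x$ and $\gamma_{d'd}(x)=\gamma_{d'}(\D_dx)\circ\gamma_d(x)$.
\end{itemize}
A \emph{morphism} of $\D$-groupoids is a family of span morphisms that preserves composition and the $\gamma_d$.

An \emph{action} of $G$ on an instance $\tau:\F\Rightarrow\D$ assigns to each arrow $g:x\to y$ and each element $a$ over $x$ an element $g\cdot a$ over $y$, naturally in the stage, such that
\[
\id_x\cdot a=a,\qquad (h\circ g)\cdot a=h\cdot(g\cdot a),\qquad \gamma_d(x)\cdot a=\F_da .
\]
\end{defi}

The \emph{kernel} of a cocone $\kappa$ is the $\D$-groupoid $R$ with $R_{ij}=\D_i\times_S\D_j$ and $\gamma_d(x)=(x,\D_dx)$. It has exactly one arrow between any two elements that $\kappa$ identifies.

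\begin{defi}[Path Uniqueness]
A colimiting cocone is \emph{path-unique} if its kernel is an initial $\D$-groupoid.
\end{defi}

\begin{exa}\label{ex:sets}
In $\Set$, a $\D$-groupoid is a groupoid $G$ with an identity-on-objects functor from the category of elements of $\D$. The initial one is the fundamental groupoid, whose arrows are paths modulo backtracking and the relations of $\I$. In $\Set^\B$ it is formed sortwise. There, path uniqueness says that at each sort every component of the category of elements is simply connected.

Suppose that $\D$ is a diagram of sets whose category of elements is connected, with object set $V$ and fundamental group $\pi$. There is at most one morphism $R\to G$. It exists if and only if the induced homomorphism from $\pi$ to the vertex group of $G$ is trivial. By choosing a spanning tree, one sees that every homomorphism $\pi\to H$ arises from a $\D$-groupoid with arrow set $V\times H\times V$.
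\end{exa}

\begin{thm}[VK is Freeness of the Kernel]\label{thm:main}
Let $\C$ have finite limits, let $\I$ be any schema, and let $\kappa:\D\Rightarrow\Delta S$ be a colimiting cocone.
\begin{enumerate}
\item The cocone $\kappa$ is VK if and only if the following three conditions hold:
\begin{itemize}
\item[(P)] $\kappa$ is path-unique;
\item[(U)] for every instance $\F\Rightarrow\D$, the diagram $\F$ has a universal colimit;
\item[(A)] every instance carries an action of some $\D$-groupoid.
\end{itemize}
\item Suppose that $\C$ is locally cartesian closed and has colimits of schema $\I$, or that $\C$ has all small colimits and they are universal. Then $\kappa$ is VK if and only if it is path-unique.
\end{enumerate}
\end{thm}

For graph schemas we can also remove the quantification over groupoids. Let $s,t:E\rightrightarrows V$ be a graph in a topos. For $U\in PE$, let $\sim_U$ be the least equivalence relation on $V$ with $se\sim_Ute$ for all $e\in U$. It is defined in the internal logic as an intersection.

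\begin{defi}[Forest]
The graph is a \emph{forest} if the following sentence holds in the internal logic:
\[
\forall U\in PE\;\;\forall e\in E:\quad se\sim_U te\;\Longrightarrow\; e\in U .
\]
\end{defi}

Informally, no edge can be bypassed by other edges.

\begin{thm}[VK is Acyclicity]\label{thm:forest}
Let $\I$ be a graph and let $\kappa:\D\Rightarrow\Delta S$ be a colimiting cocone in $\C$. If $\I$ is infinite, assume that $\C$ has coproducts indexed by $\I_0$ and by $\I_1$.
\begin{enumerate}
\item If $\C$ is a topos, then $\kappa$ is VK if and only if $\Gamma(\D)$ is a forest.
\item If $\C$ is a quasitopos, then $\kappa$ is VK if and only if the kernel $R$ has no proper $\D$-subgroupoid and $\Gamma(L\D)$ is a forest in the topos of coarse objects.
\end{enumerate}
\end{thm}

A $\D$-subgroupoid is a family of arbitrary subobjects of the $R_{ij}$ that contains the identities and the $\gamma_d(x)$ and is closed under composition and inverses.

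\subsection{Applications of the Theorems}
If paths can be formed internally, the forest condition can be expressed with them.

\begin{cor}[Closed Paths]\label{cor:paths}
In Theorem~\ref{thm:forest}(1), let $\C$ have a natural numbers object. Then $\kappa$ is VK if and only if, internally, every non-empty closed mapping path contains some edge twice.
\end{cor}
\begin{proof}
Let $\Gamma(\D)$ be a forest and let $e_1,\dots,e_n$ be the edges of a closed path, $n\ge1$. The ends of $e_1$ are related by $\sim_U$ for $U=\{e_2,\dots,e_n\}$. Hence $e_1=e_k$ for some $k>1$.

Conversely, assume the condition on closed paths. We have $v\sim_Uw$ if and only if some path with edges in $U$ joins $v$ to $w$. We show, by induction on the length of such a path from $te$ to $se$, that $e\in U$. Putting $e$ in front gives a closed path, so some edge occurs twice. If one of the two occurrences is the first edge, then $e\in U$. Otherwise both lie on the given path. Delete the part between them, together with one occurrence if their directions agree and with both if they do not. The result is a shorter path in $U$ with the same ends.
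\end{proof}

In a Grothendieck topos this condition is a family of coherent sequents, one for each length. It can therefore be tested with any jointly conservative family of inverse image functors. Evaluation at the sorts of $\B$ gives the theorem of \cite{KW}. Sheaves on a space are tested on stalks, and nominal sets on underlying sets.

\begin{exa}[Simple Graphs]\label{ex:simple}
Sets with a binary relation form a quasitopos, and $L$ is, up to equivalence, the vertex set functor. The least $\D$-subgroupoid of $R$ consists of the pairs of vertices and the pairs of edges that are joined by mapping paths. By Theorem~\ref{thm:forest}(2), a colimit over a graph schema is VK if and only if
\begin{itemize}
\item[(i)] the diagram of vertex sets has unique mapping paths, and
\item[(ii)] any two edges with the same image in $S$ are joined by a mapping path in the diagram of edge sets.
\end{itemize}
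For instance, take all four edges from $\{a,a'\}$ to $\{b,b'\}$. Form the pushout of the quotient identifying $a$ with $a'$ and the quotient identifying $b$ with $b'$. Conditions (i) and (ii) hold, so this pushout is VK. The four edges lie on a closed proper mapping path, so the same square is not VK in the category of multigraphs.
\end{exa}

Being a freeness property, path uniqueness is preserved by suitable left adjoints.

\begin{prop}[Transfer]\label{prop:transfer}
Let $N:\C\to\C'$ be a functor between categories with finite limits that preserves pullbacks and has a right adjoint $M$. If $\kappa$ is path-unique, then so is $N\kappa$.
\end{prop}
\begin{proof}
The cocone $N\kappa$ is colimiting. Let $G$ be an $N\D$-groupoid. Define a $\D$-groupoid $G'$ whose arrows $x\to y$ at stage $T$ are the arrows $Nx\to Ny$ of $G$ at stage $NT$. The object $G'_{ij}$ is the pullback of $MG_{ij}\to MN\D_i\times MN\D_j$ along the units.

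By adjunction, span morphisms $R_{ij}\to G'_{ij}$ correspond bijectively to span morphisms $NR_{ij}\to G_{ij}$. Since $N$ preserves pullbacks, $NR$ is the kernel of $N\kappa$, and the $N(R_{ij}\times_{\D_j}R_{jk})$ are its objects of composable pairs. So one family preserves composition and the $\gamma_d$ if and only if the other does. Hence there is exactly one morphism $NR\to G$.
\end{proof}

Combining this with Theorem~\ref{thm:main} and Corollary~\ref{cor:paths} proves the conjectured implication for a large class of categories.

\begin{cor}\label{cor:conj}
Let $N:\C\to\Set$ preserve pullbacks and have a right adjoint. If a colimit in $\C$ over a graph schema is VK, then $N\D$ has unique mapping paths.\qed
\end{cor}

This applies to the underlying sets of topological spaces, measurable spaces and preorders, and to the object sets of small categories.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:forest}}\label{sec:proofs}

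\subsection{From the Van Kampen Property to Path Uniqueness}

\begin{lem}\label{lem:nec}
If $\kappa$ is VK, then (P), (U) and (A) hold.
\end{lem}
\begin{proof}
For each instance $\tau:\F\Rightarrow\D$ choose an isomorphism $\F\cong\kappa^*K$, and let $\lambda:\F\Rightarrow\Delta K$ be the projection. By Lemma~\ref{lem:ff}, $\lambda$ is a universal colimit. This is (U).

For $a\in\F_i$ and $y\in\D_j$ with $\kappa\tau a=\kappa y$, let $a[y]\in\F_j$ be the unique element over $y$ with $\lambda(a[y])=\lambda a$. Then
\begin{equation}\label{eq:transport}
a[\tau a]=a,\qquad a[y][z]=a[z],\qquad a[\D_d\tau a]=\F_da .
\end{equation}
So $R$ acts on $\F$, which gives (A). Moreover,
\begin{equation}\label{eq:natural}
f(a[y])=(fa)[y]\qquad\text{and}\qquad\rho(a[y])=\rho a
\end{equation}
for every morphism $f$ of instances and every cocone $\rho$ on $\F$. The first equation holds because $\kappa^*$ is full, and the second because $\rho$ factors through $\lambda$.

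To prove (P), let $G$ be a $\D$-groupoid. For $k\in\I_0$ define a diagram $\F^k$ by $\F^k_i=G_{ki}$, where $\F^k_d$ sends $g:x\to y$ to $\gamma_d(y)\circ g$. Since $\gamma_d(y)$ is invertible, the target maps make $\F^k$ an instance. The source maps form a cocone on it. For $(x,y)\in R_{kj}$ put
\[
\theta(x,y)=\id_x[y]\in G_{kj}.
\]
This arrow has target $y$ by construction and source $x$ by \eqref{eq:natural}. By \eqref{eq:transport}, $\theta(x,\D_dx)=\gamma_d(x)$.

For composition, consider the instance $i\mapsto G_{kj}\times_{\D_j}\F^j_i$ of composable pairs. Its first projection is a cocone. Its second projection to $\F^j$ and its composition map to $\F^k$ are morphisms of instances. Let $g:x\to y$ lie in $G_{kj}$ and let $\kappa z=\kappa y$. Applying \eqref{eq:natural} to the two projections gives $(g,\id_y)[z]=(g,\theta(y,z))$. Applying it to composition then gives $g[z]=\theta(y,z)\circ g$. For $g=\theta(x,y)$ we obtain
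\[
\theta(x,z)=\id_x[y][z]=\theta(y,z)\circ\theta(x,y).
\]
Thus $\theta:R\to G$ is a morphism.

Any morphism $\theta':R\to G$ yields a morphism of instances from $\kappa^*\D_k=(R_{ki})_i$ to $\F^k$. In $\kappa^*\D_k$ we have $(x,x)[y]=(x,y)$. Hence $\theta'(x,y)=\theta'(x,x)[y]=\theta(x,y)$.
\end{proof}

\subsection{From Path Uniqueness to the Van Kampen Property}

\begin{lem}\label{lem:suff}
If (P), (U) and (A) hold, then $\kappa$ is VK.
\end{lem}
\begin{proof}
Condition (U) for the identity instance shows that $\kappa$ is universal, so $\kappa^*$ is full and faithful. Let $\tau:\F\Rightarrow\D$ be an instance. Choose $G$ acting on it, and let $\theta:R\to G$ be the morphism given by (P). Then $a[y]:=\theta(\tau a,y)\cdot a$ lies over $y$ and satisfies \eqref{eq:transport}.

Let $\lambda:\F\Rightarrow\Delta K$ be a universal colimit, and let $K\to S$ be induced by $\kappa\tau$. We show that each $u_j=(\lambda_j,\tau_j):\F_j\to K\times_S\D_j$ is invertible.

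First fix $i$. The diagram $j\mapsto\F_i\times_S\D_j$ has colimit $\F_i$, because $\kappa$ is universal. The maps $(a,y)\mapsto\lambda(a[y])$ form a cocone on it, since $a[\D_dy]=\F_d(a[y])$ by \eqref{eq:transport}. So $\lambda(a[y])=\mu a$ for some $\mu:\F_i\to K$. Taking $y=\tau a$ shows that $\mu=\lambda_i$, that is,
\begin{equation}\label{eq:lambda}
\lambda(a[y])=\lambda a .
\end{equation}

Now fix $j$. The diagram $i\mapsto\F_i\times_S\D_j$ has colimit $K\times_S\D_j$, because $\lambda$ is universal. The maps $(a,y)\mapsto a[y]$ form a cocone on it, since $(\F_da)[y]=a[y]$ by \eqref{eq:transport}. They induce $v:K\times_S\D_j\to\F_j$ with $v(\lambda a,y)=a[y]$. Then $vu_ja=a[\tau a]=a$. By \eqref{eq:lambda}, $u_jv(\lambda a,y)=(\lambda a,y)$, and the colimit injections are jointly epic. So $v$ is inverse to $u_j$, and $\F\cong\kappa^*K$.
\end{proof}

\begin{lem}\label{lem:auto}
Under either hypothesis of Theorem~\ref{thm:main}(2), conditions (U) and (A) hold.
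\end{lem}
\begin{proof}
Condition (U) is immediate. Let $\tau:\F\Rightarrow\D$ be an instance.

Suppose that $\C$ is locally cartesian closed. In the slice over $\D_i\times\D_j$, let $G_{ij}$ be the object of isomorphisms from $\F_i\times\D_j$ to $\D_i\times\F_j$. It is the subobject of mutually inverse pairs in the product of the two exponentials. Its elements at stage $T$ are the triples $(x,y,\varphi)$ with $\varphi:x^*\F_i\cong y^*\F_j$ over $T$. These form a groupoid, naturally in $T$. As $\tau$ is an instance, $\F_d$ induces an isomorphism $\gamma_d(x):x^*\F_i\cong(\D_dx)^*\F_j$. The resulting $\D$-groupoid acts on $\F$ by evaluation.

Suppose instead that $\C$ has universal small colimits. Let $\Pi(T)$ be the groupoid with objects $\coprod_i\D_i(T)$ that is generated by the arrows $\gamma_d(x)$, subject to the relations for $\gamma$ if $\I$ is a category. It acts on the elements of $\F$ at stage $T$, because the $\F_d$ are bijective on fibres. We identify objects of $\C$ with representable presheaves. Then $\Pi$ is a $\D$-groupoid in presheaves on $\C$, acting on $\F$.

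Each presheaf $\Pi_{ij}$ is a small colimit of representables. Indeed, the words in the $\gamma_d^{\pm1}$ that follow a fixed zigzag of $\I$ are represented by an iterated pullback of components of $\D$. The same holds for the applications of one cancellation rule or defining relation at a fixed position of such a word. The presheaf $\Pi_{ij}$ is a coequalizer of two maps between the corresponding coproducts.

A small colimit of representables $X=\colim_aX_a$ has a reflection $|X|$ into $\C$, namely the same colimit formed in $\C$. If $X$ and $Y=\colim_bY_b$ lie over an object $A$ of $\C$, then
\[
X\times_AY=\colim_{a,b}\,X_a\times_AY_b .
\]
By universality the same formula holds in $\C$, so $|X\times_AY|\cong|X|\times_A|Y|$. The operations and axioms of a $\D$-groupoid and of an action involve only iterated pullbacks over the $\D_k$. Hence the $|\Pi_{ij}|$ form a $\D$-groupoid in $\C$ that acts on $\F$.
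\end{proof}

\subsection{From Groupoids to Forests}
In this subsection $\C$ is a topos and $\I$ is a graph as in Theorem~\ref{thm:forest}. Write $\Gamma(\D)=(s,t:E\rightrightarrows V)$.

Coproducts are disjoint and universal. So a $\D$-groupoid amounts to an internal groupoid $G$ with object of objects $V$, together with arrows $\gamma(e):se\to te$ for $e\in E$. Since $V\to S$ is the coequalizer of $s$ and $t$, the kernel $R$ is the relation $\sim_E$. We argue in the internal logic, using neither excluded middle nor natural numbers.

\begin{lem}\label{lem:forest1}
If $\Gamma(\D)$ is a forest, then $\kappa$ is path-unique.
\end{lem}
\begin{proof}
Let $G$ be a $\D$-groupoid. For $U\in PE$, let $G_U$ be the least subgroupoid that contains all identities and all $\gamma(e)$ with $e\in U$. By minimality, the ends of any arrow of $G_U$ are related by $\sim_U$. The forest condition therefore gives:
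\begin{itemize}
\item[$(*)$] if an arrow of $G_U$ joins the two ends of an edge $e$, then $e\in U$.
\end{itemize}

We prove by induction on K-finite $U$ that every endomorphism in $G_U$ is an identity. This is clear for $U=\emptyset$. Assume it for $U$, and let $e\in E$ and $g=\gamma(e)$. Let $W$ be the set of arrows that lie in $G_U$ or have the form $b\,g^{\varepsilon}a$ with $a,b\in G_U$ and $\varepsilon=\pm1$. It is closed under inverses and under composition with arrows of $G_U$. Consider a composite
\[
(b\,g^{\varepsilon}a)\,(b'g^{\varepsilon'}a').
\]
If $\varepsilon'=-\varepsilon$, then $ab'$ is an endomorphism in $G_U$, hence an identity, and the composite is $ba'\in G_U$. If $\varepsilon'=\varepsilon$, then $ab'$ joins the ends of $e$. By $(*)$ we get $e\in U$, and again the composite lies in $G_U$.

Thus $W$ is a subgroupoid, and it contains $G_{U\cup\{e\}}$. If $b\,g^\varepsilon a$ is an endomorphism, then $ab$ joins the ends of $e$. By $(*)$ the endomorphism lies in $G_U$, so it is an identity. This completes the induction.

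The union of the $G_U$ over all K-finite $U$ is a subgroupoid containing every $\gamma(e)$, so it equals $G_E$. Hence $G_E$ has at most one arrow between any two vertices. By minimality of $\sim_E$, it has one whenever $v\sim_Ew$. Sending $(v,w)$ to this arrow defines a morphism $R\to G$. Any two such morphisms agree on an equivalence relation that relates the ends of every edge, so they are equal.
\end{proof}

For the converse one would classically twist a double cover along a single edge. This needs decidable equality of edges. We replace $\mathbb Z/2$ by a group that detects every truth value.

\begin{lem}\label{lem:forest2}
If $\kappa$ is path-unique, then $\Gamma(\D)$ is a forest.
\end{lem}
\begin{proof}
For truth values $p,q\in\Omega$ put $b_q(p)=((p\Rightarrow q)\Rightarrow q)$. Then $b_q$ is idempotent, $b_q(\top)=\top$ and $b_q(q)=q$. Its set $B_q$ of fixed points consists of the regular elements of the Heyting algebra $\{p\mid q\le p\}$, so it is a Boolean algebra. In particular, $B_q$ is a group under the biconditional, with neutral element $\top$. Define a group $H$ and a map $c:E\to H$ by
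\[
H=\prod_{(U,q)\in PE\times\Omega}B_q,\qquad c(e)(U,q)=b_q(e\in U).
\]
Let $G$ have arrows $V\times H\times V$, composed by the group operation, and put $\gamma(e)=(se,c(e),te)$. Path uniqueness yields elements $\theta(v,w)\in H$ for $v\sim_Ew$ with
\[
\theta(v,w)\,\theta(u,v)=\theta(u,w),\qquad\theta(se,te)=c(e).
\]

Now let $se\sim_Ute$, and let $q$ be the truth value of $e\in U$. The pairs $v\sim_Ew$ with $\theta(v,w)(U,q)=\top$ form an equivalence relation. It contains $(se',te')$ for every $e'\in U$, because $b_q(\top)=\top$. Therefore it contains $(se,te)$, and
\[
\top=c(e)(U,q)=b_q(q)=q .
\]
This says that $e\in U$.
\end{proof}

\subsection{Combining the Results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Lemmas~\ref{lem:nec} and~\ref{lem:suff}. Part (2) follows by Lemma~\ref{lem:auto}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
In both parts $\C$ is locally cartesian closed and has colimits of schema $\I$. So VK is equivalent to path uniqueness, and part (1) follows from Lemmas~\ref{lem:forest1} and~\ref{lem:forest2}.

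For part (2), note that the topos of coarse objects has the required coproducts, and that $L\kappa$ is a colimit there with kernel $LR$. Let $\kappa$ be path-unique. By initiality, the inclusion of any $\D$-subgroupoid of $R$ has a section, so the subgroupoid is all of $R$. By Proposition~\ref{prop:transfer} and Lemma~\ref{lem:forest2}, $\Gamma(L\D)$ is a forest.

Conversely, assume both conditions, and let $G$ be a $\D$-groupoid. As $L$ preserves finite limits, $LG$ is an $L\D$-groupoid. Lemma~\ref{lem:forest1} gives a morphism $\theta:LR\to LG$. Let $R'_{ij}\subseteq R_{ij}$ be the pullback of the monomorphism $\eta:G_{ij}\to LG_{ij}$ along $\theta\eta:R_{ij}\to LG_{ij}$.

Both $\theta$ and $\eta$ respect the groupoid operations and the $\gamma_d$. So $R'$ is a $\D$-subgroupoid, and therefore $R'=R$. We obtain maps $R_{ij}\to G_{ij}$. They preserve sources, targets, composition and the $\gamma_d$, since this can be checked after composing with the monic units. Finally, the equalizer of two morphisms $R\to G$ is a $\D$-subgroupoid, so the morphism is unique.
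\end{proof}

\section{Counterexamples}\label{sec:counter}
One would like path uniqueness to characterize VK in every category, or at least whenever the relevant colimits are universal. One would also like VK always to exclude cycles. We show that all three statements are false.

\subsection{A Test Diagram}
Let $Z$ be an object with a point $z_0:1\to Z$. The span $1\leftarrow Z\to1$ has a universal pushout $\kappa_Z$ with vertex $1$, because $Z\to1$ is split epic. Call $\varphi:A\times Z\to A$ a \emph{twist} if $\varphi(-,z_0)=\id_A$ and $(\varphi,\pr_Z)$ is an automorphism of $A\times Z$.

\begin{lem}\label{lem:test}
\begin{enumerate}
\item $\kappa_Z$ is VK if and only if every twist is the projection.
\item $\kappa_Z$ is path-unique if every morphism from $Z$ to a group object that sends $z_0$ to the unit is constant.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given an instance, identify its two outer objects by means of the fibre over $z_0$. It then becomes a span $A\leftarrow A\times Z\to A$ whose legs are the projection and a twist $\varphi$. Every twist arises in this way. The instance lies in the essential image of $\kappa_Z^*$ if and only if $\varphi=f\circ\pr_A$ for an isomorphism $f$. Restriction to $z_0$ forces $f=\id_A$. Now apply Lemma~\ref{lem:ff}.

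(2) Let $l$ and $r$ be the elements of the two copies of $1$. In a $\D$-groupoid $G$, each $z\in Z$ has generating arrows to $l$ and $r$, and these give an arrow $h(z):l\to r$. The map $z\mapsto h(z_0)^{-1}h(z)$ goes to the vertex group of $l$, so $h$ is constant. Choose arrows $p_x:x\to l$ as follows: $p_l$ is the identity, $p_z$ is the generator, and $p_r=h(z_0)^{-1}$. Then $(x,y)\mapsto p_y^{-1}p_x$ is a morphism $R\to G$. It is unique, because every arrow of $R$ is a composite of generators and their inverses.
\end{proof}

\subsection{Path Uniqueness without the Van Kampen Property}
None of the three conditions of Theorem~\ref{thm:main}(1) follows from the other two. In $\Set$, the span $1\leftarrow2\to1$ violates only (P).

For (U), take the example of \cite[Sect.~5.2]{KW}: the pushout of small categories that glues $0\to1$ and $1\to2$. It is not preserved by pullback to $0\to2$. Its legs are monic and the square is a pullback. So at every stage $R$ is the free groupoid $\Pi(T)$ from the proof of Lemma~\ref{lem:auto}, which gives (P) and (A).

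The next two examples violate only (A).

\begin{exa}[Semigroups]
Let $Z=\{1,0\}$ under multiplication, with $z_0=1$. Let $H$ be a group object in semigroups. Write $*$ for its semigroup operation, juxtaposition for its group operation, and $u$ for its unit. Then $(gh)*(g'h')=(g*g')(h*h')$. If a morphism $Z\to H$ sends $1$ to $u$ and $0$ to $y$, then
\[
y=y*y=(yu)*(uy)=(y*u)(u*y)=yy .
\]
So $y=u$, and (P) holds by Lemma~\ref{lem:test}. Every instance is a span of surjections. Pushouts of surjections and pullbacks of semigroups are computed on underlying sets, so (U) holds.

Now let $A=\{0,a,b\}$ with all products equal to $0$. Let $\varphi(-,1)$ be the identity and let $\varphi(-,0)$ exchange $a$ and $b$. This is a twist other than the projection, so $\kappa_Z$ is not VK.
\end{exa}

\begin{exa}[Universal Finite Colimits]
Let the objects of $\C$ be the sequences $(X_n)$ of finite sets whose size is bounded by a polynomial in $n$. Morphisms are sequences of maps defined for all large $n$, identified if they agree for all large $n$. Finite limits and colimits are computed termwise. Thus \emph{all} finite colimits exist and are universal.

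Let $\I$ be the finite category whose diagrams of sets are the semi-simplicial sets of dimension at most $2$. The alternating group $A_n$ has the presentation
\[
\langle x_1,\dots,x_{n-2}\mid x_i^3=(x_ix_j)^2=1\ (i\ne j)\rangle ,
\]
see \cite[Sect.~6.3]{CM}. Triangulating its presentation complex gives a connected semi-simplicial set of size $O(n^2)$ with fundamental group $A_n$. These form a diagram $\D:\I\to\C$ with colimit $1$.

The vertex groups of any $\D$-groupoid have polynomial size. For large $n$ they receive no non-trivial homomorphism from the simple group $A_n$. By Example~\ref{ex:sets}, the colimit is path-unique.

The natural action of $A_n$ on $n$ points gives a connected $n$-sheeted covering of the $n$-th complex. These coverings form an instance $\F$ in $\C$ with colimit $1$. If $\F\cong\kappa^*K$, then $K\cong1$ and $\F\cong\D$, which is false. So the colimit is not VK.
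\end{exa}

\subsection{The Van Kampen Property with Ambiguous Mapping Paths}
If $Z$ has two different elements, the underlying sets of $1\leftarrow Z\to1$ do not have unique mapping paths. The pushout may be VK nevertheless.

\begin{exa}[Partial Orders]
Let $\C$ be the category of partial orders, or the larger category of sets with a reflexive antisymmetric relation $\preceq$. Let $Z=\{0\preceq1\}$ and $z_0=0$. For a twist $\varphi$ put $f=\varphi(-,1)$. Since $\varphi$ preserves the relation, $a\preceq fa$ for all $a$. Since the inverse of $(\varphi,\pr_Z)$ preserves it too, $b\preceq f^{-1}b$ for all $b$, and so $fa\preceq a$. Thus $f=\id$, and $\kappa_Z$ is VK.

The larger category is cocomplete, being reflective in reflexive relations. It is also locally cartesian closed. To see this, recall the dependent product of $W\to X$ along $X\to Y$ in reflexive relations. Its elements are the pairs $(y,\sigma)$, where $\sigma$ is a relation-preserving section of $W$ over the fibre $X_y$. We have $(y,\sigma)\preceq(y',\sigma')$ if $y\preceq y'$ and $\sigma x\preceq\sigma'x'$ for all $x\preceq x'$ in the respective fibres. This relation is antisymmetric when those of $Y$ and $W$ are. So even under local cartesian closure, the groupoids of Theorem~\ref{thm:main} cannot be replaced by absence of cycles.
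\end{exa}

\begin{exa}[Groups]
Let $Z$ be a non-trivial perfect group. A twist has the form $\varphi(a,z)=a\beta(z)$, where $\beta$ is a homomorphism from $Z$ to the centre of $A$. Such a homomorphism is trivial, so $\kappa_Z$ is VK.
\end{exa}

\section{Practical Guidelines}\label{sec:practice}
Let $\I$ be a finite graph and let the components be finite. A finite graph is a forest exactly if its number of vertices minus its number of edges is its number of connected components. So a diagram of sets has unique mapping paths if and only if
\[
\sum_{i\in\I_0}|\D_i|-\sum_{d:i\to j}|\D_i|=|S| .
\]
For presheaves one checks this equation at every sort, and for sheaves at every stalk. For simple graphs one checks it on vertices. By Example~\ref{ex:simple}, one then only has to compare the number of edges of $S$ with the size of the colimit of the edge sets.

No such test exists once the schema carries relations.

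\begin{prop}
Given a finite partial order $\I$, it is undecidable whether the colimit of the constant diagram $\Delta1:\I\to\Set$ is VK. The same holds with the topos $\Fin$ of finite sets in place of $\Set$. For some $\I$, the colimit is VK in $\Fin$ but not in $\Set$.
\end{prop}
\begin{proof}
From a finite presentation of a group $\pi$ one can compute a connected finite partial order with fundamental group $\pi$: take the faces of a triangulation of the presentation complex. By Theorem~\ref{thm:main}(2) and Example~\ref{ex:sets}, the colimit is VK in $\Set$ if and only if $\pi$ is trivial. It is VK in $\Fin$ if and only if $\pi$ has no non-trivial finite quotient.

The first property of finite presentations is undecidable by the Adian--Rabin theorem \cite{Rabin}, and the second by a theorem of Bridson and Wilton \cite{BW}. Higman \cite{Higman} gives an infinite finitely presented group without non-trivial finite quotients.
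\end{proof}

In particular, for schemas with relations, simple connectedness is not the right criterion in every topos, whereas Theorem~\ref{thm:main} still applies.

\section{Conclusion and Future Work}\label{sec:conc}
Freeness of the kernel is a categorical counterpart of the path uniqueness of K\"onig and Wolter. It follows from the VK property in every category with finite limits, and is equivalent to it under the hypotheses of Theorem~\ref{thm:main}(2). For graph schemas in topoi it says that the graph of elements is a forest, and Theorem~\ref{thm:forest}(2) adds the one further condition needed in quasitopoi.

Outside these classes, Theorem~\ref{thm:main}(1) is still an equivalence, but conditions (U) and (A) refer to instances. The counterexamples show that neither can be dropped. It would be useful to express them in terms of the diagram for particular categories, such as topological spaces or varieties of algebras. Our example with universal finite colimits uses a schema with relations, and we do not know whether there is one whose schema is a finite graph.

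\end{document}
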